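# Lots of Aperiodic Sets from Fifty-Eight Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract**

Goodman-Strauss showed that each of 25,380 domino substitution systems is enforced by an aperiodic subset of a single set of 211 tiles, the subset being built from atomic pieces and containing no unnecessary tile. We give a short proof of this theorem, using a new set of 58 tiles. Each half of a domino is one Robinson square, a single sign records the domino's orientation, and each permitted relation between parent and child is a single tile.

A set of tiles is **aperiodic** if it tiles the plane and none of its tilings is preserved by a non-zero translation. The first such set was found by Berger [1], and Robinson [7] soon gave a small one. Both work by forcing tiles into ever larger blocks. General methods for forcing a prescribed hierarchy are due to Mozes [6], Goodman-Strauss [4], Fernique and Ollinger [3] and Vereshchagin [8, 9]. These methods treat one substitution at a time and do not aim at small or minimal sets.

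**Enforcing domino substitutions:** The main theorem of Goodman-Strauss's paper [5, Theorem 2] treats a whole family at once. A domino is cut into four as in Figure 1, and a symbol $S$ lists the orientations allowed to each piece. For every $S$, a union of "atomic" subsets of one master set is aperiodic, enforces the substitution, and is minimal. The proof first constructs an auxiliary set of 27 tiles and classifies the blocks they form. It then refines these to 211 tiles, and tabulates the tiles needed by substituting on marked blocks.

We prove the same statement with a different and smaller master set, rather than re-examining those 211 tiles. No auxiliary set, classification of blocks or table is needed. The proof consists of three short lemmas and assumes no earlier result.

Several ideas are borrowed. The underlying arrows and the corner rule are Robinson's, and Lemma 1 adapts his induction, in essentially the form given by Fernique [2]. Sending a parent's label to its children along the lines of the hierarchy goes back to [6] and [4]. The atoms, the use of "key" tiles to select among them, and the count of symbols come from [5]. Our contribution is the marking, under which Robinson's induction does almost all of the work.

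**Organization of the paper:** Section 1 describes the substitutions and Section 2 the tiles. Section 3 states and proves the theorem. Section 4, which the theorem does not need, shows that our sets fall into exactly 25,380 classes under mutual local derivability.

# 1 Definitions

A **tile** is a closed topological disk. A **tiling** by a set of tiles covers the plane by congruent copies of them, reflections allowed, with disjoint interiors.

Let $D=[-2,2]\times[-1,1]$. Its west half is its **A-half** and its east half is its **B-half**. Let $m$ be reflection in the $x$-axis. A **domino of level $n$** is a rectangle $g(2^nD)$ together with the isometry $g$, called its **frame**. We cut $2D$ into four **slots**.

```
+-----------+-----+-----+
|     1     |     |     |
+-----------+  3  |  4  |
|     2     |     |     |
+-----------+-----+-----+
    A-half      B-half
```

*Figure 1: The slots of $2D$. Slots 1 and 2 are twins, as are slots 3 and 4.*

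An **atom** is a domino of level 0 filling a slot. There are sixteen atoms. A **symbol** $S$ is a set of atoms containing at least one for each slot, and it is **deterministic** if it contains exactly one for each. These are the $15^4$ full symbols of [5].

The substitution system $\sigma_S$ is given by its **$S$-supertiles**:

- An $S$-supertile of level 0 is a domino of level 0.
- An $S$-supertile of level $n+1$ is a domino of level $n+1$ divided into four $S$-supertiles of level $n$, its **children**. Seen in the parent's frame and scaled by $2^{-n}$, each child is an atom of $S$, which is said to **place** it.

A supertile thus remembers the frames of all its descendants. A **hierarchy** is a sequence of tilings by dominoes of levels $0,1,2,\dots$, each obtained by dividing the dominoes of the next as in Figure 1. If every atom used lies in $S$, its level 0 is a **hierarchical tiling** for $\sigma_S$.

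**Signs:** The **inner side** of a child is the long side it shares with its twin. The **sign** of the child, and of its atom, is $+$ if its frame takes the north side to the inner side, and $-$ otherwise. We view a child **upright** by putting its A-half to the west and its inner side to the north. This is the view in its own frame if its sign is $+$, and the mirror image of that view if its sign is $-$.

An atom is specified by a triple $(r,d,\delta)$. Here $r$ is its slot and $\delta$ its sign. We take $d=+$ if its A-half lies east (for $r=1,2$) or north (for $r=3,4$) of its center, and $d=-$ otherwise. The mirror image $m\alpha$ of an atom $\alpha$ has the same sign; $m$ exchanges slots 1 and 2, and reverses $d$ in slots 3 and 4. Put
$$\alpha_+=\alpha,\qquad \alpha_-=m\alpha .$$
When a parent of sign $\varepsilon$ is viewed upright, a child placed by $\alpha$ appears as $\alpha_\varepsilon$.

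**Enforcing a substitution:** We will see that every tiling by our tiles carries a canonical hierarchy, whose level 0 can be read off from single tiles. A set of our tiles **enforces** $\sigma_S$ if the supertiles occurring in the hierarchies of its tilings are exactly the $S$-supertiles.

In particular, there is then a local map from its tilings to hierarchical tilings for $\sigma_S$, which is the requirement stated in [5]. By compactness, the image contains every substitution tiling, that is, every tiling whose finite patches all lie in $S$-supertiles. The demand that *every* supertile occur is used in the minimality argument of [5], and it is necessary there, as we explain at the end of Section 3.

# 2 The markings and the tiles

Our tiles are unit squares, laid edge to edge with centers in $\mathbb Z^2$. Each edge has a **marking**, consisting of an **arrow** crossing the edge and one of fourteen **names**:
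$$o,\quad i,\quad a^\pm,\quad b^\pm,\quad 1^\pm,\quad 2^\pm,\quad 3^\pm,\quad 4^\pm .$$
The name $o$ is **blank**, the names $i,a^\pm,b^\pm$ are **inner**, and the rest are **numerals**. A non-blank marking also has a **flag**, a direction perpendicular to its arrow. Isometries move arrows and flags and leave names unchanged. Adjacent tiles must give their common edge the same marking.

Each numeral $r$ has a **successor** $r'$:
$$1^\varepsilon\mapsto i,\qquad 2^\varepsilon\mapsto o,\qquad 3^\varepsilon\mapsto b^\varepsilon,\qquad 4^\varepsilon\mapsto o .$$
A non-blank successor keeps the flag of its numeral.

**Outward tiles** have four outgoing arrows. For each sign $\varepsilon$ there are two **crosses**, of types $A^\varepsilon$ and $B^\varepsilon$. There are also two **leaves** of the same types, obtained from the crosses by replacing each numeral with its successor.

```
      1           i                  i           i
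      ↑           ↑                  ↑           ↑
  o ← A → a   3 ← B → 4          o ← * → a   b ← * → o
      ↓           ↓                  ↓           ↓
      2           o                  o           o
```

*Figure 2: The crosses (left) and leaves (right), placed as in an upright domino. Every name other than $o$ and $i$ has sign $\varepsilon$. Flags on horizontal arrows point north. Flags on vertical arrows point east on type $A$ and west on type $B$.*

**Passing tiles** have one outgoing arrow, the **head**. The incoming arrow opposite it is the **tail**, and the other two incoming arrows are the **flanks**. The flag of a non-blank flank always points toward the tail. There are three kinds.

- A **wire** has the same marking on tail and head, and blank flanks. There are 14.
- A **junction** has the same marking on tail and head, named $o$, $i$ or $a^\pm$, and both flanks named $i$. There are 4.
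- A **key** has a numeral on its tail, the successor on its head, and flanks $a^\delta$ and $b^\delta$ of the same sign. The flag of the tail may point toward either flank. There are $8\cdot2\cdot2=32$.

```
      x               x               r'
      ↑               ↑               ↑
  o → W ← o       i → J ← i       a → K ← b
      ↑               ↑               ↑
      x               x               r
```

*Figure 3: A wire, a junction and a key. The flags of the non-blank flanks point south.*

These $8+14+4+32=58$ tiles form our master set $\mathcal T$. We also impose the **corner rule**: exactly one of the four tiles around each corner is a leaf. Equivalently, the $2\times2$ squares centered on the leaves tile the plane.

We will use the following observation.

> **(F)** If an inner marking enters a tile, then an arrow also enters through the edge toward which its flag points.

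Indeed, if the marking is the tail, that edge is a flank. If the marking is a flank, that edge is the tail.

**Unmarked disks:** As usual [7], these rules can be expressed by shape alone. Give each leaf the whole of a small square centered at each of its corners, and cut the corresponding corners from all other tiles. Replace each flagged marking by two tiny teeth on the flagged half of its edge, one pointing with the arrow and one against it. For a blank, use such a pair together with its mirror image. Take the teeth to be acute scalene triangles, with shape and position determined by the name, and with 28 distinct apex angles between $\pi/4$ and $\pi/2$.

All other angles of the resulting polygons are at least $\pi/2$. So the tip of a notch can only be filled by one tooth with the same angle, and a scalene tooth fits only one way. Every edge has a notch, so the tiles lie edge to edge in a grid, with matching markings. The gap at a corner is too small to hold a tile, so exactly one leaf fills it. Tilings by the polygons are therefore precisely the marked tilings, up to isometry.

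# 3 Aperiodic subsets of 58 tiles

This section defines the sets in the following statement and then proves it.

**Theorem 1** *For every symbol $S$, the set*
$$\mathcal T_S:=\mathcal T_0\ \cup\ \bigcup_{\alpha\in S}\mathcal T_\alpha\ \cup\bigcup_{\alpha,\beta\in S}\mathcal T_{\beta\to\alpha}$$
*is aperiodic and enforces $\sigma_S$. Every subset of $\mathcal T$ that enforces $\sigma_S$ contains $\mathcal T_S$. If $S$ is deterministic, no proper subset of $\mathcal T_S$ tiles the plane.*

## 3.1 The atomic sets

Given a sign $\varepsilon$ and an atom $\alpha$, write $\alpha_\varepsilon=(r,d,\delta)$. Let $[\varepsilon|\alpha]$ be the key with tail $r^\varepsilon$ and flanks $a^\delta,b^\delta$, in which the flag of the tail points toward the flank $a^\delta$ exactly when $d=+$. This names each of the 32 keys once.

- $\mathcal T_0$ consists of the four tiles bearing no sign: the wires and junctions with tail $o$ or $i$.
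- $\mathcal T_\alpha$ consists of the eleven non-key tiles bearing the sign of $\alpha$: two crosses, two leaves, six wires and one junction.
- $\mathcal T_{\beta\to\alpha}$ consists of the single key $[\varepsilon|\alpha]$, where $\varepsilon$ is the sign of $\beta$.

For example, a deterministic symbol uses $4+11+4=19$ tiles if its atoms all have the same sign, and $4+22+8=34$ otherwise. The two examples worked out in [5] use 67 and 65.

## 3.2 Squares

An **$n$-square** is a square of side $2^{n+1}$ with corners in $\mathbb Z^2$, together with matching tiles centered at its interior lattice points, arranged as follows.

- A 0-square has a leaf at its center.
- An $(n+1)$-square has a cross at its center, and its quarters are $n$-squares. Between the quarters lie four **arms** of passing tiles heading away from the cross. The middle tile of each arm is a key or a junction, and the others are wires.

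A square takes its type and orientation from its central tile. Only numerals pass through keys, and no numeral passes through a junction. So the two arms that begin with numerals have keys, and the other two have junctions.

```
      o         i         o
      ↑         ↑         ↑
  o ← * -- b -→ K ←- a -- * → o
      |         ↑         |
      i         1         i
      ↓         |         ↓
  o ← J ←- o -- A -- a -→ J → a
      ↑         |         ↑
      i         2         i
      |         ↓         |
  o ← * -- b -→ K ←- a -- * → o
      ↓         ↓         ↓
      o         o         o
```

*Figure 4: A 1-square of type $A$, with signs and flags omitted.*

From outside, every square looks like a leaf:

> **(L)** All arrows on the boundary of an $n$-square point outward. Those at the midpoints of its sides are marked as on the leaf of the same type and orientation. All others are blank.

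This follows by induction. A leaf has just two non-blank markings, both inner. In an $(n+1)$-square, those of each quarter are used up as flanks of the two adjacent middle tiles. Each arm ends with the marking it began with, except that a numeral is replaced by its successor.

The two inner markings of a square leave through adjacent sides, and both flags point toward the corner between those sides. We call this its **inner corner**. The center of an $(n+1)$-square is the inner corner of each of its quarters.

**Lemma 1** *In any tiling by $\mathcal T$, and for every $n$, the $n$-squares tile the plane.*

**Proof** For $n=0$ this is the corner rule. Assume it for $n$. Let $Q$ be an $n$-square, turned so that its inner corner $p$ is to the northeast.

*There is a cross at $p$.* An inner marking, flagged north, enters the tile at the midpoint of the east side of $Q$. By (F), this tile also receives an arrow from the north. If the sender is not at $p$, then the sender receives an arrow from $Q$. It is therefore a passing tile heading south, and in turn receives an arrow from the north. Continuing up the side, we find that the tile at $p$ sends an arrow south. Likewise it sends one west, so it is an outward tile. It is not a leaf, because $p$ is a corner of a 0-square.

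*Four $n$-squares meet at $p$.* The point $p$ lies on the boundary of $Q$, so it is interior to no $n$-square. No arrow enters its tile, so by (L) it is a corner of every $n$-square containing it. These squares cover a neighborhood of $p$, so there are four of them.

*They form an $(n+1)$-square.* Consider the side shared by two adjacent ones. Each tile strictly between its endpoints receives arrows from both squares, and these opposite arrows must be its flanks. Working outward from $p$, we see that all these tiles head away from $p$. By (L), all but the middle one are wires.

The flanks of the middle tile are either both blank, or both inner and flagged toward $p$. So if one of the two squares has inner corner $p$, then so has the other. Since $Q$ has inner corner $p$, all four do. The four middle tiles are therefore keys or junctions, as required.

Thus each $n$-square is a quarter of exactly one $(n+1)$-square, the one centered at its inner corner. Hence the $(n+1)$-squares tile the plane. ∎

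## 3.3 Dominoes

**Lemma 2** *In any tiling by $\mathcal T$, the $n$-squares pair off canonically into the level $n$ dominoes of a hierarchy. A domino of sign $\delta$ has halves of types $A^\delta$ and $B^\delta$. If it is placed by $\alpha$ in a parent of sign $\varepsilon$, the tile at its center is $[\varepsilon|\alpha]$.*

**Proof** The two keys of an $(n+1)$-square lie on opposite arms, so each quarter adjoins exactly one of them. Pair the two quarters adjoining a key. Its flanks are $a^\delta$ and $b^\delta$, with flags pointing the same way. By (L), the two quarters have types $A^\delta$ and $B^\delta$ and are oriented as in Figure 2, up to an isometry $g$. Their union is $g(2^nD)$. Give it the frame $g$ if $\delta=+$ and the frame $gm$ if $\delta=-$.

The flags of $a^\delta$ and $b^\delta$ point toward the cross, and hence toward the twin domino. So $g$ is the upright view, and $\delta$ is the sign in the sense of Section 1.

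Now view upright a domino of level $n+1$ and sign $\varepsilon$. By Figure 2, the middle of the arm beginning with $r^\varepsilon$ is the center of slot $r$. The four dominoes of level $n$ inside it therefore fill the four slots. The flags on these arms point east for $r=1,2$ and north for $r=3,4$. So the key there is $[\varepsilon|\alpha]$ exactly when the child appears as $\alpha_\varepsilon$, that is, exactly when it is placed by $\alpha$. ∎

Note that a leaf of type $A$ determines its level 0 domino, frame included. So level 0 is obtained by a local map.

**Lemma 3** *Let $C$ be an $S$-supertile of level $n$, and let $\varepsilon$ be the sign of some atom of $S$. The halves of $C$ can be made into $n$-squares of types $A^\varepsilon$ and $B^\varepsilon$, using tiles of $\mathcal T_S$, so that the construction in Lemma 2 recovers $C$.*

**Proof** View $C$ in its frame if $\varepsilon=+$, and in mirror image if $\varepsilon=-$. Put outward tiles of sign $\varepsilon$ at the centers of its halves, oriented as in Figure 2. Use leaves if $n=0$, which finishes that case, and crosses otherwise.

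By induction, mark each child, using the sign of the atom $\alpha$ that places it. By (L), its markings $a$ and $b$ meet at the middle of a numeral arm, flagged toward the cross. The key $[\varepsilon|\alpha]$ fits there. The markings $i$ of twin children meet in pairs at the middles of the other arms, also flagged toward the cross. Those arms carry $o$, $i$ or $a^\varepsilon$, so junctions fit there. All remaining flanks are blank, and wires complete the arms. Every tile used lies in $\mathcal T_S$. ∎

## 3.4 Proof of Theorem 1

*Enforcement.* Every key in $\mathcal T_S$ has the form $[\varepsilon|\alpha]$ with $\alpha\in S$. By Lemma 2, only $S$-supertiles occur in its tilings.

Conversely, let $C_0$ be any $S$-supertile. Choose $S$-supertiles $C_1,C_2,\dots$ so that $C_k$ is the child in slot 3 of $C_{k+1}$. Then $C_k$ lies inside $C_{k+2}$, at a distance from its boundary of at least the width of $C_k$. So the $C_k$ exhaust the plane. Mark each one by Lemma 3, using the sign of the atom that places it. Each marking extends the previous one, and their union is a tiling by $\mathcal T_S$ in which $C_0$ occurs.

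*Aperiodicity.* We have just constructed a tiling. A translation preserving a tiling permutes its $n$-squares, which have disjoint interiors. If it is non-zero, its length is therefore at least $2^{n+1}$ for every $n$, which is impossible.

*Minimality.* Let $\alpha,\beta\in S$. A level 0 domino placed by $\beta$ uses the two leaves of $\mathcal T_\beta$. In a level 2 domino placed by $\beta$, each arm of each half consists of a wire, a middle tile and another wire. By Figure 2, such a domino uses all of $\mathcal T_0$ and the remaining nine tiles of $\mathcal T_\beta$. If it has a child placed by $\alpha$, it also uses the key $\mathcal T_{\beta\to\alpha}$.

For each $\alpha$ and $\beta$, some $S$-supertile of level 3 contains such dominoes. So any subset of $\mathcal T$ that enforces $\sigma_S$ contains $\mathcal T_S$. If $S$ is deterministic, every $S$-supertile of level 3 contains such dominoes for all $\alpha,\beta\in S$. By Lemma 2, every tiling by a subset of $\mathcal T_S$ then uses all of $\mathcal T_S$. ∎

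**Remark** Minimality, here or in [5], requires supertiles to remember their frames at every level. Let $S$ contain all sixteen atoms, and let $S'$ omit the two atoms $(3,-,\pm)$. In any $S$-supertile, we can replace frames $g$ by $gm$ at positive levels so that every child in slot 3 has its A-half to the north. This moves no domino and produces an $S'$-supertile. Once the higher frames are forgotten, the smaller set $\mathcal T_{S'}$ therefore produces the same supertiles as $\mathcal T_S$.

# 4 Counting the aperiodic sets

Replacing every frame $g$ by $gm$ turns an atom $\alpha$ into the atom $\alpha^*$, which is $m\alpha$ with its sign reversed. It turns $S$ into a symbol $S^*$. As in [5], write $S\approx S'$ if $S'$ is $S$ or $S^*$.

A symbol with $S=S^*$ has any of 15 sets of atoms in slot 1, and this determines slot 2. In each of slots 3 and 4 it has one of the three non-empty sets invariant under $(d,\delta)\mapsto(-d,-\delta)$. So the number of classes is
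$$\tfrac12\,(15^4+15\cdot3^2)=25{,}380 .$$

Two sets of tiles are **mutually locally derivable** if there is a bijection $F$ between their tilings that commutes with isometries and is local in both directions. Here $F$ is local if, for some fixed radius, $F(\tau)$ near any point is determined by $\tau$ within that radius of the point. The following is the counterpart for our tiles of [5, Proposition 1(2)].

**Proposition 1** *The sets $\mathcal T_S$ and $\mathcal T_{S'}$ are mutually locally derivable if and only if $S\approx S'$.*

**Proof** Reversing the signs in all names takes $[\varepsilon|\alpha]$ to $[-\varepsilon|\alpha^*]$, and so takes $\mathcal T_S$ to $\mathcal T_{S^*}$. This proves one direction. For the other, let $F$ be a bijection as above. We show that it induces a relabeling of the tiles.

Call a tiling **quartered** if, for every $n$, the four axis-parallel squares of side $2^{n+1}$ with a corner at the origin are $n$-squares. By (L), its quadrants send only blanks into the axes. So each half-axis is a row of wires carrying one marking.

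Quadrants filled in this way by $\mathcal T_S$ exist, by compactness. Any four of them, with any non-leaf tile of $\mathcal T_S$ in any orientation at the origin, extend by wires to a quartered tiling.

*Step 1: $F$ preserves quartered tilings.* Let $\tau$ be quartered. Reflect its northeast quadrant in the axes to fill the other three. Placing a blank wire at the origin, horizontally or vertically, gives a tiling $\tau_1$ symmetric in the $x$-axis and a tiling $\tau_2$ symmetric in the $y$-axis.

No outward tile has a mirror symmetry, so no $n$-square of $F(\tau_1)$ straddles the $x$-axis. Their horizontal sides therefore lie at multiples of $L=2^{n+1}$. The same holds for the vertical sides of the $n$-squares of $F(\tau_2)$.

The tilings $F(\tau)$, $F(\tau_1)$ and $F(\tau_2)$ agree on some region $x,y>R$. For large $n$, the $n$-square of $F(\tau_1)$ containing $(3L/2,3L/2)$ lies in this region. It is then common to all three tilings, and must be $[L,2L]^2$. Its inner corner is the center of an $(n+1)$-square in both $F(\tau_1)$ and $F(\tau_2)$. Both its coordinates are thus odd multiples of $L$, so it is $(L,L)$. Hence $[0,2L]^2$ is an $(n+1)$-square of $F(\tau)$. The other quadrants are treated in the same way.

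*Step 2: $F$ relabels markings.* Looking far out along a half-axis, we see that its marking in $F(\tau)$ depends only on its marking in $\tau$ and on the two adjacent quadrants.

Suppose that in $\tau$ it is a blank pointing toward the origin, say on the north half-axis. Keeping these data, we may take $\tau$ symmetric in the $x$-axis. The central tile of $F(\tau)$ is then symmetric too, so it is a horizontal wire or junction with blank tail. Thus an incoming blank always becomes an incoming $o$ or $i$.

Now let $\tau$ have at its center a horizontal wire carrying any marking $\mu$. By what we have just shown, the central tile of $F(\tau)$ is a horizontal wire or junction. It therefore has the same marking to east and west. The east marking does not depend on the western quadrants, nor the west marking on the eastern ones. So both equal a marking $\varphi(\mu)$ that depends on $\mu$ alone.

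The same argument applies vertically, and to $F^{-1}$. We obtain a bijection $\varphi$ of markings that commutes with isometries and carries the non-leaf tiles of $\mathcal T_S$ onto those of $\mathcal T_{S'}$.

*Step 3: $\varphi$ changes only signs.*

- Blanks are the only markings with a mirror symmetry, so they go to blanks. Their arrows are kept, since no tile has exactly three outgoing arrows.
- The only tiles with a mirror symmetry are the wire and the junction with blank tail. So $\varphi$ fixes every marking $i$.
- Junctions therefore go to junctions, and markings $a$ go to markings $a$ with the same arrow.
- Keys are the only tiles in which an incoming $a$ is opposite something other than an $a$. So keys go to keys, markings $b$ go to markings $b$, and numerals go to numerals. Tails of keys then go to tails. Hence all arrows are kept, as are the flags of $a$ and $b$.
- Crosses therefore go to crosses. The $a$ on type $A$ and the $i$ on type $B$ fix the letter and orientation of the image. So numerals keep their digits and flags.

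The crosses show that $\varphi$ acts in the same way on the signs of $a,1,2$, and in the same way on those of $3,4$. A key with tail $3$ links $3$ to $b$, and the flanks of keys link $b$ to $a$. So $\varphi$ keeps all signs or reverses all signs.

The keys of $\mathcal T_{S'}$ are thus those of $\mathcal T_S$ or those of $\mathcal T_{S^*}$. Since the keys determine the symbol, $S\approx S'$. ∎
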